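\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact Physical Yukawa Couplings\\ in the Tian--Yau Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The physical $(\mathbf{27})^3$ Yukawa couplings of the three-generation Tian--Yau model have so far been obtained by Monte Carlo integration and machine learning, along a single direction in moduli space.
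We determine them exactly, as functions of all $23$ complex structure moduli of the covering threefold.
The Weil--Petersson potential is expressed through fifty integrals of explicit power series in one variable, and the holomorphic couplings, including their absolute normalization, are a finite sum over critical points.
On a three-parameter family containing the direction studied numerically, every quark normalization reduces to one combination of Gauss hypergeometric functions.
We tabulate the couplings at the symmetric point and derive the asymptotic law of the numerically observed hierarchy, which grows without bound as $\epsilon^3/(\log\epsilon)^{3/2}$.
\end{abstract}

\section{Introduction}

Compactifying the heterotic string on a Calabi--Yau threefold $X$ turns the Yukawa couplings of particle physics into geometric quantities~\cite{CHSW}.
The classic example with three generations is the standard embedding on the Tian--Yau manifold~\cite{TY}, a free $\IZ_3$ quotient of a complete intersection in $\IP^3\times\IP^3$ with $h^{2,1}=23$.
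Its holomorphic $(\mathbf{27})^3$ couplings were studied algebraically soon after its discovery~\cite{GKMR,KM,CK,Candelas}.
The \emph{physical} couplings also involve the kinetic terms of the matter fields.
In the standard embedding these are given by the Weil--Petersson metric on complex structure moduli space~\cite{DKL,CdO}, which is transcendental.

This metric was computed for the Tian--Yau manifold by Butbaia \textit{et al.}~\cite{source}, who extended the Kodaira--Spencer method of Keller and Lukic~\cite{KL} to complete intersections.
They obtained Monte Carlo values for the couplings of the nine $\IZ_3$-invariant fields at a symmetric point and along a line with coordinate $\epsilon$, where they found a hierarchy.
Later work added the quark fields and complex values of $\epsilon$~\cite{precision,cymyc}; see~\cite{review} for a recent review.
Numerical calculations now also reach non-standard embeddings~\cite{CFHLO,MT,CRT}.

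Exact normalizations are known at Gepner points~\cite{DG}, in families with few moduli whose Picard--Fuchs equations have been solved~\cite{CdGP}, and for hypersurfaces of special type in weighted projective spaces~\cite{AB1,AB2}.
The closest precedent for this paper is the formula of Aleshkin and Belavin~\cite{AB2}, which gives the K\"ahler potential for all polynomial deformations of a Fermat hypersurface.
It does not cover the Tian--Yau manifold, whose three equations couple the variables even at the symmetric point.
The mirror symmetry analysis of this manifold in~\cite{HKTY} concerns its K\"ahler moduli.
To our knowledge, no exact expression for its physical $(\mathbf{27})^3$ couplings has been given at any smooth point.

We give such expressions for all $23$ fields as functions of all $23$ moduli.
Theorem~\ref{thm:Z} computes the K\"ahler potential on an explicit open region, which determines it elsewhere by analytic continuation.
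Theorem~\ref{thm:kappa} computes the holomorphic couplings in the same normalization, so no constant is left to fit.
On a three-parameter family containing the $\epsilon$-line, Theorem~\ref{thm:diag} evaluates twenty of the normalizations in terms of Gauss hypergeometric functions.
On the line itself it evaluates twenty-two.
Corollary~\ref{cor:large} settles the behavior at large $\epsilon$, where the data of~\cite{source} had suggested that the couplings level off.

Several ingredients are borrowed.
Oscillatory integral representations of K\"ahler potentials are familiar from $tt^*$ geometry and sphere partition functions~\cite{CV,GL,DoG}.
The product cycles and the weights built from $\Gamma(x)/\Gamma(1-x)$ are those of~\cite{AB2}.
Sums over critical points weighted by the inverse Hessian come from topological Landau--Ginzburg theory~\cite{Vafa}.
The new step is to treat the bilinear equation as a mass term for a cubic theory in eight variables, and to factorize the integral over the complex mass.

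Section~\ref{sec:het} fixes the geometry and conventions.
Section~\ref{sec:osc} proves the two general formulas.
Section~\ref{sec:exact} evaluates them and gives independent checks.
Section~\ref{sec:disc} discusses their scope, and Appendix~\ref{app} proves the analytic lemmas.

\section{Heterotic Yukawa couplings on the Tian--Yau manifold}\label{sec:het}

Let $z=(x,y)\in\IC^4\times\IC^4$, with indices running over $0,\dots,3$.
Write $x^{\hat l}=\prod_{i\ne l}x_i$ and $\omega=\re^{2\pi\ri/3}$.
The threefold $X\subset\IP^3\times\IP^3$ is the zero locus of
\begin{equation}\label{eq:X}
P=\tfrac13\sum_i x_i^3+\sum_l\alpha_l\,x^{\hat l},\qquad
Q=\tfrac13\sum_i y_i^3+\sum_l\beta_l\,y^{\hat l},\qquad
M=\sum_{i,j}M_{ij}\,x_iy_j .
\end{equation}
Up to the scale of $M$, the parameters $t=(\alpha,\beta,M)$ are the $23$ moduli.
The \emph{symmetric point} $t_0$ has $\alpha=\beta=0$ and $M_{ij}=\delta_{ij}$.
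We put $W=P+Q+M$ and label the $\mathbf{27}$ associated with $t^a$ by the polynomial $f_a=\partial W/\partial t^a$.

Normalize the holomorphic three-form by $\Omega\wedge\rd P\wedge\rd Q\wedge\rd M=\rd^3x\wedge\rd^3y$ in the chart $x_0=y_0=1$, and define
\begin{equation}\label{eq:defs}
Z=\frac{\ri}{72\pi^3}\int_X\Omega\wedge\overline\Omega,\qquad
N_{a\bar b}=-Z\,\partial_a\partial_{\bar b}\log Z,\qquad
\kappa_{abc}=\frac{\pm1}{9(2\pi\ri)^3}\int_X\Omega\wedge\partial_a\partial_b\partial_c\Omega .
\end{equation}
The Weil--Petersson metric is $N_{a\bar b}/Z$.
The overall sign of $\kappa$ can be absorbed into the fields, and is chosen in Theorem~\ref{thm:kappa}.
In a basis where $N_{a\bar b}=N_a\delta_{ab}$, the physical couplings are
\begin{equation}\label{eq:Y}
Y_{abc}=\frac{\sqrt Z\;\kappa_{abc}}{\sqrt{N_aN_bN_c}} .
\end{equation}
Up to a constant phase, these are the normalized couplings of~\cite{source} at unit volume.
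The dilaton and the K\"ahler moduli contribute only a factor common to all of them~\cite{DKL}.

The three-generation model is the quotient by $x_i\mapsto\omega^{k_i}x_i$, $y_i\mapsto\omega^{-k_i}y_i$ with $k=(0,2,1,1)$.
A Wilson line splits the $23$ fields into nine color singlets, which are the invariant polynomials, seven quarks and seven antiquarks~\cite{KM,precision}.
Passing to the quotient divides $Z$, $N$ and $\kappa$ by three and leaves~\eqref{eq:Y} unchanged, so we work on $X$.

We need a few facts about the critical points of $W$ on $\IC^8$.
Suppose that the cubic surfaces $S_P=\{P=0\}$ and $S_Q=\{Q=0\}$ are smooth.
This holds whenever all $|\alpha_l|,|\beta_l|<\frac13$, as one sees by considering the largest coordinate of a putative singular point.
Then $|\nabla W|\ge c|z|^2$ for large $z$, and a nonzero critical point has both $x\neq0$ and $y\ne0$.
At a critical point, Euler's identity gives
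\begin{equation}\label{eq:euler}
3P=3Q=-M,\qquad W=M/3 .
\end{equation}
Hence a nonzero critical point with $W=0$ lies over a singular point of $X$.
Conversely, let $\det M\ne0$.
At a singular point, a linear relation among $\rd P,\rd Q,\rd M$ must then involve all three.
Exactly three rescalings of $(x,y)$ turn it into $\rd W=0$, so three critical points lie over each singular point.

\begin{definition}
Consider the parameters for which all $|\alpha_l|,|\beta_l|<\frac13$, $\det M\neq0$, and $\Re W>0$ at every nonzero critical point.
Let $\cU$ be the connected component of this open set that contains $t_0$.
\end{definition}

Thus $X$ is smooth throughout $\cU$.
On the \emph{diagonal family}
\begin{equation}\label{eq:diagfam}
\alpha=\beta=0,\qquad M=\sum_i a_i\,x_iy_i,\qquad a_i\neq0,
\end{equation}
the critical points are explicit.
Each pair $(x_i,y_i)$ is either $(0,0)$, with Hessian $-a_i^2$, or one of the three points $-a_i(\omega^j,\omega^{-j})$, with Hessian $3a_i^2$.
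Put
\begin{equation}
b_i=a_i^3,\qquad b_S=\sum_{i\in S}b_i,\qquad B=b_0+b_1+b_2+b_3 .
\end{equation}
If $S$ is the set of nonzero pairs, then $M=b_S$ at the critical point.
So $X$ is smooth exactly when $b_S\ne0$ for all $S\neq\emptyset$, and $\cU$ contains the region $|\arg a_i|<\pi/6$.
The line studied in~\cite{source,precision,cymyc} is $a=(1,1,1+\epsilon,1+\epsilon)$.

\section{Physical Yukawa couplings via oscillatory integrals}\label{sec:osc}

\subsection{Computing the K\"ahler potential}

Write $P+Q=W_F+C$, where $W_F=\frac13\sum z_i^3$ is the Fermat part, and set
\begin{equation}
\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad \rho=3^{-1/3}\gamma(\tfrac13) .
\end{equation}

\begin{definition}
For one variable and $e\in\{0,1\}$, let $\langle x^m\rangle_e=3^n\big(\frac{e+1}3\big)_n$ if $m=e+3n$, and let it vanish otherwise.
Here $(\,\cdot\,)_n$ is the Pochhammer symbol.
For $e\in\{0,1\}^8$, let $\langle\,\cdot\,\rangle_e$ be the product of these linear functionals over the eight variables, and define
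\begin{equation}\label{eq:Phi}
\Phi_e(w)=\big\langle \re^{-C-wM}\big\rangle_e=\sum_{j,k\ge0}\frac{(-1)^{j+k}w^k}{j!\,k!}\big\langle C^jM^k\big\rangle_e,
\qquad
\Pi_e=\int_0^\infty\Phi_e(w)\,\rd w .
\end{equation}
\end{definition}

We also write $e=(I,J)$, where $I,J\subseteq\{0,1,2,3\}$ mark the $x$ and $y$ variables with entry $1$, and $|e|=|I|+|J|$.
Counting degrees shows that $\langle C^jM^k\rangle_e=0$ unless $|I|\equiv|J|\equiv k \pmod 3$.
When $|I|\equiv|J|$, we call the common residue $\nu(e)\in\{0,1,2\}$.

In one variable, $\langle\,\cdot\,\rangle_e$ is proportional to integration against $\re^{-x^3/3}\rd x$ over the combination of rays $\sum_{j=0}^2\omega^{-j(e+1)}[\omega^j\mathbb{R}_+]$.
This chain is closed, since its coefficients sum to zero.
Taking products gives a conical cycle $\Gamma_e$ with
\begin{equation}\label{eq:Phiint}
\Phi_e(w)=\int_{\Gamma_e}\re^{-W_w}\,\rd z_1\wedge\dots\wedge\rd z_8,\qquad W_w=P+Q+wM .
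\end{equation}
On $\Gamma_e$ we have $W_F=\frac13\sum|z_i|^3$ and $|C|\le3\max(|\alpha_l|,|\beta_l|)\,W_F$.
Therefore, on $\cU$, the series in~\eqref{eq:Phi} converges absolutely for every $w$, and $|\Phi_e(w)|\le c\,\re^{c|w|^3}$.

To relate these functions to $Z$, consider the integral with respect to Lebesgue measure
\begin{equation}
\cI_\delta(w)=\int_{\IC^8}\re^{\overline{W_w}-W_w}\,\re^{-\delta(|x|^6+|y|^6)}\,\rd^{16}z,
\qquad \cI(w)=\lim_{\delta\to0^+}\cI_\delta(w).
\end{equation}
The following four lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:fact}
For small $\alpha$ and $\beta$ the limit exists, and
\begin{equation}
\cI(w)=\pi^8\sum_{e\in\{0,1\}^8}(-1)^{|e|}\rho^{8-2|e|}\,\Phi_e(w)\,\overline{\Phi_e(-w)} .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:fourier}
For $t$ near $t_0$, the function $\cI$ is integrable and $Z=\pi^{-9}\int_\IC\cI(w)\,\rd^2w$.
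\end{lemma}

\begin{lemma}\label{lem:decay}
Let $t\in\cU$ and $\theta\ge0$.
Suppose that $\Re(\re^{\ri\phi}W)>0$ at all nonzero critical points whenever $|\phi|\le\theta$.
Then $\Phi_e(w)=O(|w|^{-4})$ as $w\to\infty$ in the sector $|\arg w|\le\theta/3$, locally uniformly in $t$.
\end{lemma}

\begin{lemma}\label{lem:mellin}
Let $0<\sigma\le1$.
Let $f$ be entire of exponential type, with $f(u)=O(|u|^{-\sigma-1})$ in a sector $|\arg u|\le\theta$, where $\theta>\pi/4$.
Then
\begin{equation}\label{eq:mellin}
\lim_{\delta\to0^+}\int_\IC|u|^{2\sigma-2}f(u)\overline{f(-u)}\,\re^{-\delta|u|^2}\,\rd^2u
=\sin(\pi\sigma)\,\Big|\int_0^\infty u^{\sigma-1}f(u)\,\rd u\Big|^2 .
\end{equation}
\end{lemma}

\begin{thm}\label{thm:Z}
Let $E$ be the set of the fifty pairs $e=(I,J)$ with $|I|\equiv|J|\not\equiv2\pmod3$.
The functions $\Pi_e$ are holomorphic on $\cU$, and throughout $\cU$
\begin{equation}\label{eq:main}
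Z=\frac{3\sqrt3}{2\pi}\sum_{e\in E}(-1)^{|e|+\nu(e)}\,\rho^{8-2|e|}\,|\Pi_e|^2 .
\end{equation}
\end{thm}

\begin{proof}
Lemma~\ref{lem:decay} with $\theta=0$ shows that the integral $\Pi_e$ converges locally uniformly, so it is holomorphic.
Both sides of~\eqref{eq:main} are then real analytic on the connected set $\cU$, and it suffices to work near $t_0$.

At $t_0$ the nonzero critical points have $W=|S|/3>0$, so nearby Lemma~\ref{lem:decay} applies with $\theta=\pi/3$.
For $|I|\equiv|J|$, write $\Phi_e(w)=w^\nu f(w^3)$ with $\nu=\nu(e)$, and put $\sigma=(\nu+1)/3$.
Then $f$ satisfies the hypotheses of Lemma~\ref{lem:mellin}, and $\int_0^\infty u^{\sigma-1}f\,\rd u=3\Pi_e$.
The substitution $u=w^3$ gives
\begin{align}
\int_\IC\Phi_e(w)\overline{\Phi_e(-w)}\,\re^{-\delta|w|^6}\rd^2w
&=\frac{(-1)^\nu}3\int_\IC|u|^{2\sigma-2}f(u)\overline{f(-u)}\,\re^{-\delta|u|^2}\rd^2u\notag\\
&\longrightarrow\;3(-1)^\nu\sin(\pi\sigma)\,|\Pi_e|^2\qquad(\delta\to0^+).
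\end{align}
The sine is $\sqrt3/2$ for $\nu=0,1$ and zero for $\nu=2$.
Since $\cI$ is integrable, we may insert $\re^{-\delta|w|^6}$ in Lemma~\ref{lem:fourier}, expand by Lemma~\ref{lem:fact}, and let $\delta\to0$.
This yields~\eqref{eq:main}.
\end{proof}

\subsection{Computing the holomorphic couplings}

The algebraic method of~\cite{Candelas,CK} gives ratios of holomorphic couplings.
For~\eqref{eq:Y} we also need their common factor, as a function of the moduli.

\begin{thm}\label{thm:kappa}
Let $S_P$, $S_Q$ and $X$ be smooth, and let $\det M\neq0$.
For one choice of the sign in~\eqref{eq:defs},
\begin{equation}\label{eq:kappa}
\kappa_{abc}=\sum_{z\ne0,\ \rd W(z)=0}\frac{f_a(z)f_b(z)f_c(z)}{M(z)\,\det W''(z)} .
\end{equation}
At a degenerate critical point the summand means the local residue of $f_af_bf_c/M$ with respect to $(\partial_1W,\dots,\partial_8W)$.
\end{thm}

\begin{proof}
Fix $P$ and $Q$, and regard both sides as functions of $M\in\IC^{16}$.
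We show that their difference is entire and homogeneous of negative degree.

The locus $\Delta$ where $X$ is singular is the cone over the dual variety of the Segre-embedded $S_P\times S_Q$.
It is irreducible, and outside a set of codimension two in $\IC^{16}$ its points give threefolds with exactly one node~\cite{Lamotke}.
It is not contained in $\{\det M=0\}$.
To see this, choose coordinates in which $(1{:}0{:}0{:}0)$ lies on both cubics, with tangent planes $x_1=0$ and $y_1=0$, and take $M=x_0y_1+x_1y_0+x_2y_2+x_3y_3$.
The left side of~\eqref{eq:kappa} is holomorphic off $\Delta$.
The right side is holomorphic off $\Delta\cup\{\det M=0\}$, because sums of local residues vary holomorphically~\cite[Ch.~5]{GH}.

\emph{A general point of $\{\det M=0\}$.}
After linear changes of $x$ and $y$, we have $M=s\,x_0y_0+\sum_{i\ge1}x_iy_i$ with $s$ small.
Near the origin, the critical equations give $x_i,y_i=O(|x_0|^2+|y_0|^2)$ for $i\geq1$.
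Eliminating these variables leaves $cx_0^3+c'y_0^3+s\,x_0y_0$ plus terms of order at least four.
Here $cc'\neq0$, since the kernel vectors of a general singular $M$ lie off the cubics.
So three nonzero critical points approach the origin, with $|z|\asymp|s|$, $|M(z)|\asymp|s|^3$ and $|\det W''|\asymp|s|^2$.
The numerator in~\eqref{eq:kappa} has degree at least six, so the right side stays bounded.

\emph{A general point of $\Delta$.}
Take affine slices of the two copies of $\IC^4$ through one of the three critical points over the node.
On their product choose coordinates $(P,Q,\zeta_1,\dots,\zeta_4)$ in which the ambient form defining $\Omega$ equals $\rd P\,\rd Q\,\rd^4\zeta$ at the node.
Let $H$ be the Hessian determinant of $M$ in the variables $\zeta$.
Let $\mu(t)$ be the nearby critical value of $M$ on $P=Q=0$.

The period of $\rd^4\zeta/\rd(\sum\zeta_i^2)$ over the real sphere $\sum\zeta_i^2=R$ is $\pi^2R$.
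Hence the period of $\Omega$ over the vanishing cycle $\mathsf v$ is $A=\pm4\pi^2\mu/\sqrt H+O(\mu^2)$.
In a flat frame, Picard--Lefschetz theory~\cite{AGV} gives
\begin{equation}\label{eq:PL}
[\Omega]=\Omega_{\rm hol}\pm\frac{A\log\mu}{2\pi\ri}\,\mathsf v,
\end{equation}
with $\Omega_{\rm hol}$ holomorphic across $\mu=0$ and $\mathsf v\cdot\mathsf v=0$.
Write $\partial^3=\partial_a\partial_b\partial_c$.
Modulo holomorphic terms,
\begin{equation}\label{eq:pole}
\kappa_{abc}=\pm\frac{A\,\partial^3(A\log\mu)-A\log\mu\;\partial^3A}{9(2\pi\ri)^4}
=\pm\frac{\partial_a\mu\,\partial_b\mu\,\partial_c\mu}{9H\mu}.
\end{equation}

For the right side, restore the scales $r,r'$ of $x,y$, so that $W=r^3P+r'^3Q+rr'M$.
At the critical point, $r=r'=1$, $P=Q=M=0$ and $\rd M=-\rd P-\rd Q$.
The only nonzero second derivatives involving $r$ or $r'$ form the block $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ pairing $(r,r')$ with $(P,Q)$.
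Thus $\det W''=9H$.
The critical value $W(z)$ and $\mu$ both vanish when the node persists, and they have the same derivatives with respect to $M$ at the given point.
They therefore agree to first order, and $f_a(z)=\partial_a\mu$ there.
The three critical points contribute equally, and $M(z)=3W(z)$.
So the right side has the polar part~\eqref{eq:pole}, up to a sign.
This sign is constant along $\Delta$ by irreducibility, and in $P,Q$ by continuity.
We fix~\eqref{eq:defs} so that the polar parts agree.

By the extension theorems of Riemann and Hartogs, the difference of the two sides is entire in $M$.
Suppose that $k$ of the polynomials $f_a,f_b,f_c$ are bilinear.
Under $M\to sM$ we have $\Omega\to\Omega/s$, and the critical points scale as $z\to sz$.
Both sides then have degree $-2-k$, so their difference vanishes.
\end{proof}

Equations~\eqref{eq:Y}, \eqref{eq:main} and~\eqref{eq:kappa} together determine every physical $(\mathbf{27})^3$ coupling.

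\section{Exact results}\label{sec:exact}

\subsection{The diagonal family}

Let $f_af_bf_c=\prod_ix_i^{m_i}y_i^{n_i}$, and let $T$ be the set of indices that occur in this monomial.
Inserting the critical points of Section~\ref{sec:het} into~\eqref{eq:kappa} gives zero unless $m_i\equiv n_i\pmod3$ for all $i$.
In that case
\begin{equation}\label{eq:kdiag}
\kappa_{abc}=\prod_i(-a_i)^{m_i+n_i-2}\;\sum_{S\supseteq T}\frac{(-1)^{|S|}}{b_S}.
\end{equation}

For the normalizations, put $F_p(\xi)={}_2F_1(p,p;2p;\xi)$ and $L_p(s)={}_1F_1(p;2p;-s)$, and define
\begin{equation}\label{eq:h}
h(\xi)=\rho^3\,|F_{1/3}(\xi)|^2-\rho^{-3}\,|\xi|^{2/3}\,|F_{2/3}(\xi)|^2 .
\end{equation}
This function is single valued and real analytic on $\IC\setminus\{0,1\}$.
Only the monodromy around $\xi=1$ needs comment.
The functions $F_{1/3}$ and $\rho^{-3}\xi^{1/3}F_{2/3}$ solve the same hypergeometric equation and are real on $(0,1)$.
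They have the same logarithmic term at $\xi=1$, because $F_p\sim-\Gamma(2p)\Gamma(p)^{-2}\log(1-\xi)$.
Their difference is therefore a real multiple of the real solution regular at $1$.
Monodromy adds the same imaginary multiple of that solution to both, which leaves $h$ unchanged.

For $I\subseteq\{0,1,2,3\}$, put $\sigma=(|I|+1)/3$ and
\begin{equation}\label{eq:R}
R_I=\frac{\prod_{i\in I}a_i}{\Gamma(\sigma)}\int_0^\infty s^{\sigma-1}\prod_{i\in I}L_{2/3}(b_is)\prod_{i\notin I}L_{1/3}(b_is)\,\rd s .
\end{equation}

\begin{thm}\label{thm:diag}
On the diagonal family with $|\arg a_i|<\pi/6$,
\begin{equation}\label{eq:Zdiag}
Z=\rho^9|R_\emptyset|^2-\rho^3\sum_{|I|=1}|R_I|^2+\rho^{-3}\sum_{|I|=3}|R_I|^2-4\rho^{-9}|R_{\{0,1,2,3\}}|^2 .
\end{equation}
At every smooth point of the diagonal family, the twenty fields $x^{\hat l}$, $y^{\hat l}$ and $x_iy_j$ $(i\ne j)$ are orthogonal to one another and to the fields $x_iy_i$.
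With $\{i,j,k,l\}=\{0,1,2,3\}$, their normalizations are
\begin{align}
N(x^{\hat l})=N(y^{\hat l})&=|B|^{-2/3}\,h(b_l/B),\label{eq:N1}\\
N(x_iy_j)&=|D|^{-2/3}\,h(b_kb_l/D),\qquad D=(B-b_k)(B-b_l).\label{eq:N2}
\end{align}
If moreover $a_i=a_j$, then
\begin{equation}\label{eq:N3}
N(x_iy_i-x_jy_j)=2\,|D'|^{-2/3}\,h(b_kb_l/D'),\qquad D'=(b_i+b_k)(b_i+b_l).
\end{equation}
\end{thm}

\begin{proof}
On the diagonal family, $\Phi_e$ and its first derivatives in $t$ are products over the four pairs $(x_i,y_i)$.
Summing the series with the triplication formula gives the factors
\begin{equation}\label{eq:local}
\begin{gathered}
\varphi_0(s)=\langle \re^{-sxy}\rangle_{00}=L_{1/3}(s^3/3),\qquad
\varphi_1(s)=\langle \re^{-sxy}\rangle_{11}=-s\,L_{2/3}(s^3/3),\\
\langle x\,\re^{-sxy}\rangle_{10}=\langle y\,\re^{-sxy}\rangle_{01}=\re^{-s^3/3}.
\end{gathered}
\end{equation}
For the insertions $1,x,y$, all other choices of subscripts give zero.
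So $\Pi_{(I,J)}=0$ for $I\neq J$, and $\Pi_{(I,I)}=(-1)^{|I|}\,3^{\sigma-1}\Gamma(\sigma)R_I$.
The reflection formula gives
\begin{equation}\label{eq:consts}
\frac{3\sqrt3}{2\pi}\big(3^{\sigma-1}\Gamma(\sigma)\big)^2=\rho,\ \rho^{-1},\ \rho,\ 4\rho^{-1}
\qquad\text{for}\quad\sigma=\tfrac13,\ \tfrac23,\ \tfrac43,\ \tfrac53 ,
\end{equation}
and~\eqref{eq:Zdiag} follows from Theorem~\ref{thm:Z}.

The group $\IZ_3^4$ generated by the maps $(x_i,y_i)\mapsto(\omega x_i,\omega^{-1}y_i)$ fixes each member of the family.
The twenty monomials carry distinct nontrivial characters.
This proves orthogonality, and shows that $\partial_aZ=0$ in these directions.
Hence
\begin{equation}\label{eq:Nsum}
N_a=-\frac{3\sqrt3}{2\pi}\sum_{e\in E}(-1)^{|e|+\nu(e)}\rho^{8-2|e|}\,|\partial_a\Pi_e|^2 .
\end{equation}
We evaluate this near $t_0$ using two Laplace transforms~\cite[7.621.4, 7.622.1]{GR}, the first combined with Pfaff's transformation:
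\begin{align}
\int_0^\infty s^{p-1}\re^{-cs}L_p(bs)\,\rd s&=\frac{\Gamma(p)}{(c+b)^p}\,F_p\Big(\frac b{c+b}\Big),\label{eq:L1}\\
\int_0^\infty s^{2p-1}\re^{-cs}L_p(bs)L_p(b's)\,\rd s&=\frac{\Gamma(2p)}{(c+b)^p(c+b')^p}\,F_p\Big(\frac{bb'}{(c+b)(c+b')}\Big).\label{eq:L2}
\end{align}

For $f_a=x_0x_1x_2$, only $e=(012,\emptyset)$ and $e=(0123,3)$ contribute.
They give
\[
\partial_a\Pi_e=-\int_0^\infty \re^{-(B-b_3)w^3/3}\,\varphi_n(wa_3)\,\rd w
\]
with $n=0$ and $n=1$, and their weights in~\eqref{eq:Nsum} are $\rho^2$ and $-\rho^{-2}$, times $3\sqrt3/2\pi$.
Equations~\eqref{eq:L1} and~\eqref{eq:consts} give~\eqref{eq:N1}.

For $f_a=x_0y_1$, the contributing labels in $E$ are $(0,1)$ and $(023,123)$.
They give
\[
\partial_a\Pi_e=-\int_0^\infty w\,\re^{-(b_0+b_1)w^3/3}\,\varphi_n(wa_2)\,\varphi_n(wa_3)\,\rd w
\]
with $n=0$ and $n=1$, and with weights $\rho^4$ and $-\rho^{-4}$.
Equations~\eqref{eq:L2} and~\eqref{eq:consts} give~\eqref{eq:N2}.

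Finally, let $a_0=a_1$ and $f_a=x_0y_0-x_1y_1$.
This direction is odd under $0\leftrightarrow1$, so~\eqref{eq:Nsum} still holds.
Both $\varphi_n$ solve $\varphi''+s^2\varphi'+s\varphi=0$, so $\varphi_0'\varphi_1-\varphi_0\varphi_1'=\re^{-s^3/3}$.
Only the labels $(I,I)$ with $I=0,\,1,\,023,\,123$ contribute.
They give two copies of the previous calculation with $b_0+b_1$ replaced by $b_0$, which is~\eqref{eq:N3}.

The other indices follow by symmetry.
The identities~\eqref{eq:N1}--\eqref{eq:N3} extend from a neighborhood of $t_0$ because both sides are real analytic on the relevant smooth locus, which is connected.
\end{proof}

There is an independent check on the relative normalization of Theorems~\ref{thm:Z} and~\ref{thm:kappa}.
The curvature formula of special geometry~\cite{CV,CdO} requires
\begin{equation}
-\partial_{a_3}\partial_{\bar a_3}\log N(x^{\hat3})=\frac{|\kappa(x^{\hat3},y^{\hat3},x_3y_3)|^2}{N(x^{\hat3})\,N(y^{\hat3})}.
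\end{equation}
The Wronskian of $F_{1/3}$ and $\xi^{1/3}F_{2/3}$ is $\frac13\xi^{-2/3}(1-\xi)^{-1}$.
By~\eqref{eq:N1}, the left side is therefore $|B|^{-2}N(x^{\hat3})^{-2}$.
This agrees with the value $\kappa=1/B$ given by~\eqref{eq:kdiag}.

\subsection{The symmetric point}

At $t_0$, all $23$ normalizations are determined by two numbers:
\begin{equation}
n_1=4^{-2/3}h(\tfrac14)\approx1.052,\qquad n_2=9^{-2/3}h(\tfrac19)\approx0.598,\qquad q=n_1/n_2\approx1.760 .
\end{equation}
The decimals come from the first few terms of the Gauss series.
The eight cubic fields have $N=n_1$, and the twelve fields $x_iy_j$ have $N=n_2$.
Permutation symmetry and~\eqref{eq:N3} give
\begin{equation}
N\Big(\sum_ic_i\,x_iy_i\Big)=n_1\sum_i\Big|c_i-\tfrac14\sum_jc_j\Big|^2 .
\end{equation}
The basis of invariant fields used in~\cite{source} is
\begin{equation}
\begin{gathered}
\lambda_1=x^{\hat3},\quad\lambda_2=x^{\hat2},\quad\lambda_3=y^{\hat3},\quad\lambda_4=y^{\hat2},\quad\lambda_5=x_3y_3,\quad
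\lambda_6=\tfrac1{\sqrt8}(x_3y_3+3x_2y_2),\\
\lambda_7=\sqrt{\tfrac38}\,(x_0y_0-x_1y_1),\quad\lambda_8=x_2y_3,\quad\lambda_9=x_3y_2 .
\end{gathered}
\end{equation}
The normalization matrix estimated there is thus proportional to
\begin{equation}
N=n_1\operatorname{diag}\big(1,1,1,1,\tfrac34,\tfrac34,\tfrac34,q^{-1},q^{-1}\big).
\end{equation}
The sum in~\eqref{eq:kdiag} equals $-\frac14,\frac1{12},-\frac1{12},\frac14$ for $|T|=1,2,3,4$.
Table~\ref{tab} lists the resulting couplings.
Their overall scale is $Y_{111}=\frac13\sqrt Z\,h(\frac14)^{-3/2}$, with $Z$ given by~\eqref{eq:Zdiag}.
We find $\kappa_{246}=\sqrt8\,\kappa_{111}$, which confirms the observation of~\cite{source} that this entry is nonzero, contrary to~\cite{CK}.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$abc$&$12\kappa_{abc}$&$Y_{abc}/Y_{111}$&$abc$&$12\kappa_{abc}$&$Y_{abc}/Y_{111}$\\\hline\hline
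$111,222,333,444$&$1$&$1$&$589$&$1$&$2q/\sqrt3$\\
$888,999$&$1$&$q^{3/2}$&$689$&$\sqrt2$&$2q\sqrt{2/3}$\\
$149,238$&$3$&$3q^{1/2}$&$555$&$-3$&$-8/\sqrt3$\\
$135$&$3$&$2\sqrt3$&$566,577$&$3/2$&$4/\sqrt3$\\
$245$&$-1$&$-2/\sqrt3$&$666$&$-3/\sqrt2$&$-4\sqrt{2/3}$\\
$246$&$\sqrt8$&$4\sqrt{2/3}$&$677$&$3/\sqrt2$&$4\sqrt{2/3}$\\\hline
\end{tabular}
\caption{All nonzero couplings among the nine invariant fields at the symmetric point.}\label{tab}
\end{table}

The quark sector is equally explicit.
A Higgs field $\sum c_ix_iy_i$ with $\sum c_i=0$ pairs $x^{\hat l}$ with $y^{\hat l}$ and $x_iy_j$ with $x_jy_i$.
The holomorphic couplings of these pairs are $c_l/3$ and $(c_i+c_j)/6$.
The seven singular values of the physical quark Yukawa matrix are therefore proportional to $2|c_0|$, $2|c_1|$ and the five numbers $q\,|c_i+c_j|$ with $\{i,j\}\ne\{2,3\}$.

\subsection{The hierarchy at large $\epsilon$}

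Rescale $M$ so that the $\epsilon$-line becomes $a=(\eta,\eta,1,1)$, with $\eta=1/(1+\epsilon)>0$.
Put $b=\eta^3$ and $\lambda_+=x_0y_0+x_1y_1$.
By symmetry, $\lambda_+$ is orthogonal to the twenty-two fields in~\eqref{eq:N1}--\eqref{eq:N3}.
Equation~\eqref{eq:kdiag} and Theorem~\ref{thm:diag} give
\begin{equation}\label{eq:line}
\begin{gathered}
Y_{111}=\frac{\eta^2\sqrt Z}{1+2b}\;h\Big(\frac1{2+2b}\Big)^{-3/2},\qquad
Y_{888}=\frac{\eta^2(2+b)\sqrt Z}{2+2b}\;h\Big(\frac{b^2}{(2+b)^2}\Big)^{-3/2},\\
\kappa_{+++}=\frac{4(1-b)}{\eta\,(1+b)(2+b)(1+2b)} .
\end{gathered}
\end{equation}

\begin{cor}\label{cor:large}
As $\epsilon\to+\infty$,
\begin{equation}
Y_{+++}\sim\frac{\rho^{9/2}}{2^{13/6}}\,\frac{\epsilon}{(\log\epsilon)^{3/2}},\qquad
Y_{888}\sim\frac{1}{2^{1/6}\,\epsilon^2},\qquad
Y_{111}\sim\frac{\rho^{9/2}}{2^{1/6}\,h(\frac12)^{3/2}\,\epsilon^2} .
\end{equation}
In particular, $Y_{+++}/Y_{888}\sim\frac14\rho^{9/2}\,\epsilon^3/(\log\epsilon)^{3/2}$.
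\end{cor}

\begin{proof}
At $\eta=0$, a relation involving all of $\rd P,\rd Q,\rd M$ would require $b_S=0$ for a nonempty $S\subseteq\{2,3\}$, which is false.
A relation omitting $\rd P$ or $\rd Q$ forces $x_2=x_3=y_2=y_3=0$.
So the singular points are the nine nodes $x=(1,-\omega^j,0,0)$, $y=(1,-\omega^k,0,0)$.
In the notation of~\eqref{eq:PL}, each has $|H|=1$ and $\mu=(1+\omega^{j+k})\eta$.

Summing~\eqref{eq:PL} over the nine disjoint vanishing cycles gives the familiar conifold logarithm~\cite{CGH}:
\begin{equation}
Z=Z_{\rm an}+\frac1{72\pi^3}\sum_{\rm nodes}\frac{|A|^2}{2\pi}\log|\eta|^2
=Z_{\rm an}+2|\eta|^2\big(1+O(\eta)\big)\log|\eta|^2 .
\end{equation}
Here $Z_{\rm an}$ and the factor $1+O(\eta)$ are real analytic, and we used $\sum_{j,k}|1+\omega^{j+k}|^2=18$.
The sign is fixed by positivity of the metric.
Hence $N_+=4\log(1/\eta)+O(1)$.

Since $|\Omega|^2$ is uniformly integrable near a node, the limit $Z_0$ of $Z$ is the integral over the singular fiber.
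In the chart $x_2=y_3=1$, that fiber has $x_3=-y_2=s$.
It is fibered over the $s$-plane by products of the curves $x_0^3+x_1^3=-(1+s^3)$ and $y_0^3+y_1^3=-(1-s^3)$.
We use the complex beta integral
\[
\int_\IC|u|^{2p-2}|1-u|^{2p'-2}\,\rd^2u=\pi\,\gamma(p)\,\gamma(p')\,\gamma(1-p-p') .
\]
It shows that the curve $x_0^3+x_1^3=c$ has area $3\pi\rho^3|c|^{-2/3}$ for the measure $\rd^2x_0/|x_1|^4$.
With $\gamma(\frac16)=2^{1/3}\gamma(\frac13)^2$, it then gives
\begin{equation}\label{eq:Z0}
Z_0=\frac{8\,(3\pi\rho^3)^2}{72\pi^3}\int_\IC\frac{\rd^2s}{|1-s^6|^{2/3}}
=\frac{\rho^6}6\,\gamma(\tfrac16)^2\gamma(\tfrac23)=2^{-1/3}\rho^9 .
\end{equation}
The result follows from~\eqref{eq:Y}, \eqref{eq:line} and $h(0)=\rho^3$.
\end{proof}

The calculation in~\cite{source} covered $0\le\epsilon\le2$ and suggested that the couplings approach limiting values.
Since $\lambda_+$ is $\IZ_3$-invariant and $Y_{+++}$ is unbounded, the Yukawa tensor of the quotient has no finite limit in any orthonormal basis.
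The hierarchy comes from a conifold point at $\epsilon=\infty$.
The plots in~\cite{source} use the basis of~\cite{KM}, and we have not compared them with~\eqref{eq:line} curve by curve.

Equation~\eqref{eq:Z0} was obtained without Theorem~\ref{thm:Z}, so it tests that theorem.
Set $a=(0,0,1,1)$ in~\eqref{eq:Zdiag} and drop the terms containing a factor $a_0$ or $a_1$.
Write $L_p(s)=\re^{-s/2}{}_0F_1(;p+\frac12;s^2/16)$, multiply the two series, and integrate term by term.
Gauss's summation theorem gives
\[
R_\emptyset={}_2F_1(\tfrac16,\tfrac13;\tfrac56;1)=2^{1/3},\qquad
R_{\{2\}}=R_{\{3\}}={}_2F_1(\tfrac13,\tfrac12;\tfrac76;1)=2^{-2/3}\rho^3 .
\]
Then~\eqref{eq:Zdiag} equals $(2^{2/3}-2^{-1/3})\rho^9=2^{-1/3}\rho^9$, in agreement with~\eqref{eq:Z0}.

\section{Discussion and outlook}\label{sec:disc}

The physical $(\mathbf{27})^3$ couplings of the Tian--Yau model can be written down without a Ricci-flat metric, without sampling points, and without solving a Picard--Fuchs system in $23$ variables.
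The closed forms~\eqref{eq:N1}--\eqref{eq:N3} hold arbitrarily close to the conifold loci, where the numerical results of~\cite{precision} carry substantial uncertainty.
They therefore provide a benchmark with many fields for the machine learning methods now applied to general bundles.

The results have definite limits.
They concern one deformation class, in the standard embedding and at string tree level.
The growth in Corollary~\ref{cor:large} must eventually invalidate the tree-level approximation.
We have not treated the $\overline{\mathbf{27}}$ fields or the singlets, both of which enter the masses of the three light generations.
Formula~\eqref{eq:main} is established on $\cU$, and outside that region the potential must be continued analytically.

The method uses the fact that two equations are deformations of Fermat polynomials in separate variables, while the third has lower degree.
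It would be worthwhile to apply it to other complete intersections of this shape.

\appendix
\section{Proofs of lemmas}\label{app}

Below, $c$ and $K$ denote positive constants that may change from line to line.

\begin{proof}[Proof of Lemma~\ref{lem:fact}]
Replace $\bar z$ by an independent variable $\tilde z$, so that $|x|^6$ becomes $(x\cdot\tilde x)^3$ and the integrand is entire.
Consider the contours
\[
z_i=\zeta_i+\tau\,\bar\zeta_i^{\,2}/|\zeta_i|,\qquad
\tilde z_i=\bar\zeta_i-\tau\,\zeta_i^2/|\zeta_i|,\qquad \zeta\in\IC^8 ,
\]
of which $\tau=0$ is the original one.
For small $\tau\geq0$, direct expansion gives
\[
\Re\big(W_F(z)-W_F(\tilde z)\big)\ge\tau\sum_i|\zeta_i|^3,\qquad z_i\tilde z_i=|\zeta_i|^2\big(1+O(\tau)\big).
\]
The cutoff is then bounded by $\re^{-c\delta|\zeta|^6}$, so Stokes' theorem moves the integral to a fixed small $\tau>0$.
If $\alpha,\beta$ are small compared with $\tau$, the Fermat term dominates the absolute values of the terms coming from $C$ and $wM$ at infinity.
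We may therefore set $\delta=0$ and expand in $C$, $wM$ and their conjugates.

Each term is a product of one-variable moments $J_{m,m'}$ of $z^m\tilde z^{m'}$ against $\re^{(\tilde z^3-z^3)/3}$.
Integration by parts gives
\[
J_{m+3,m'}=(m+1)J_{m,m'},\qquad J_{m,m'+3}=-(m'+1)J_{m,m'},\qquad J_{2,m'}=J_{m,2}=0 .
\]
Rotation by $\omega$ gives $J_{0,1}=J_{1,0}=0$.
For $e=0,1$, we return to the original contour and integrate over the angle, which produces the Bessel function $\mathrm J_0$.
Weber's integral $\int_0^\infty u^{2p-1}\mathrm J_0(2u)\,\rd u=\gamma(p)/2$, valid for $0<p<\frac34$, gives
\[
J_{e,e}=2\pi\int_0^\infty r^{2e+1}\,\mathrm J_0(2r^3/3)\,\rd r=\pi\rho^{1-2e}.
\]
Together these say that $J_{m,m'}=\pi\sum_{e=0,1}(-1)^e\rho^{1-2e}\langle x^m\rangle_e\langle(-x)^{m'}\rangle_e$.
Since $C$ is odd and $M$ is even under $z\to-z$, the two series resum to $\Phi_e(w)$ and $\overline{\Phi_e(-w)}$.
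\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
We first show that
\begin{equation}\label{eq:bound}
|\cI_\delta(w)|\le K(1+|w|)^{-8}\qquad\text{uniformly for }0<\delta\le1 .
\end{equation}
The derivatives of order $k$ of the cutoff are $O((1+|z|)^{-k})$, uniformly in $\delta$.
We integrate by parts using $V=\overline{\nabla W_w}/|\nabla W_w|^2$, which satisfies $V\cdot\partial_z\,\re^{\overline{W_w}-W_w}=-\re^{\overline{W_w}-W_w}$.
For bounded $w$, each step gains a factor $|z|^{-3}$ outside a fixed ball, so $\cI_\delta$ is bounded.

For large $w$, let $d(z)\le|z|$ be the distance to the critical set of $W_w$.
Near $t_0$ all critical points of $W$ are nondegenerate, and $W_w(wz)=w^3W(z)$.
Hence $|\nabla W_w|\ge c(|w|+|z|)\,d$, and the derivatives of order $k$ of $V$ are $O(|w|^{-1}d^{-1-k})$.
Smoothly cut out balls of radius $|w|^{-1/2}$ around the critical points.
Their total volume is $O(|w|^{-8})$.
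On the complement, nine integrations by parts bound the integrand by $K(|w|d^2)^{-9}$, whose integral is also $O(|w|^{-8})$.
This proves~\eqref{eq:bound}, and hence $\int\cI_\delta\,\rd^2w\to\int\cI\,\rd^2w$.

Let $\delta_\IC$ be the delta function on $\IC$.
By Fourier inversion, the $w$-integral of $\cI_\delta$ replaces $\re^{\overline{wM}-wM}$ by $\pi^2\delta_\IC(M)$.
Write $x=rx'$ and $y=r'y'$ with $x_0'=y_0'=1$.
The Jacobian $|rr'|^6$ and the factor $|rr'|^{-2}$ from $\delta_\IC(M)$ leave $|r|^4\rd^2r\,|r'|^4\rd^2r'$.
Under the three-to-one map $u=r^3$, the measure $|r|^4\rd^2r$ becomes $\frac13\rd^2u$, and the $u$-integral is Gaussian:
\[
\int_\IC \re^{\overline{uP}-uP-\delta|u|^2|x'|^6}\rd^2u=\frac{\pi}{\delta|x'|^6}\exp\Big(-\frac{|P(x')|^2}{\delta|x'|^6}\Big)\;\longrightarrow\;\pi^2\delta_\IC(P).
\]
The same holds for $Q$.
These limits may be taken under the remaining integral, because $P$ and $Q$ cut out $X$ transversally in the smooth compact hypersurface $M=0$.
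Thus
\[
\int_\IC\cI\,\rd^2w=\frac{\pi^6}9\int\delta_\IC(P)\,\delta_\IC(Q)\,\delta_\IC(M)\,\rd^6x'\,\rd^6y'
=\frac{\pi^6}{9}\cdot\frac\ri8\int_X\Omega\wedge\overline\Omega=\pi^9Z .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
This is the saddle point method in several variables~\cite{Pham}.
Rescaling~\eqref{eq:Phiint} gives $\Phi_e(w)=w^8\int_{\Gamma'}\re^{-w^3W}\rd z_1\wedge\dots\wedge\rd z_8$, where $\Gamma'=\re^{-\ri\arg w}\,\Gamma_e$.
Put $\phi=3\arg w$ and $g=\Re(\re^{\ri\phi}W)$.
On $\Gamma'$ we have $g\ge c|z|^3-K$.

For small $\ell>0$, the origin is the only critical point with $g\le2\ell$, and it is nondegenerate because $\det M\ne0$.
Since $|\nabla W|\to\infty$ at infinity, Morse theory applies.
It shows that $H_8(\IC^8,\{g\ge\ell\})$ is generated by one small disc through the origin.
In holomorphic Morse coordinates with $\re^{\ri\phi}W=\sum v_j^2$, this is the real disc $\sum v_j^2\le\ell$.
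Up to the boundary of a compact chain, $\Gamma'$ is therefore a multiple of the disc plus a chain in $\{g\ge\ell\}$ that agrees with $\Gamma'$ outside a compact set.

The disc contributes $O(|w|^{-12})$ to the integral, and the rest contributes $O(\re^{-\ell|w|^3})$.
A small deformation of the same chains works for nearby $(t,\phi)$, with $\ell/2$ in place of $\ell$.
Compactness of $[-\theta,\theta]$ gives the stated uniformity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mellin}]
We use a contour shift like the one in the proof of Ramanujan's master theorem~\cite[Ch.~XI]{Hardy}.
Write $f=\sum f_nu^n$.
In polar coordinates, the integral in~\eqref{eq:mellin} is
\[
T(\delta)=\pi\sum_{n\geq0}(-1)^n|f_n|^2\,\Gamma(n+\sigma)\,\delta^{-n-\sigma}.
\]
The Mellin transform $m(s)=\int_0^\infty u^{s-1}f\,\rd u$ continues to $\Re s<\sigma+1$.
Its only poles there are simple ones at $s=-n$, with residues $f_n$.
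Set
\[
\Psi(s)=\sin(\pi s)\,m(s)\,\overline{m(\bar s)}\;\Gamma(\sigma-s)\,\delta^{s-\sigma}.
\]
The residues of $\Psi$ at $s=-n$ are the terms of $T(\delta)$.
Its residue at $s=\sigma$ is $-\sin(\pi\sigma)|m(\sigma)|^2$.

Fix $\theta_1$ with $\pi/4<\theta_1<\min(\theta,\pi/2)$.
Rotating the ray of integration by $\pm\theta_1$ gives $m(s)=O(\re^{-\theta_1|\Im s|})$ in vertical strips, away from the poles.
Since $2\theta_1+\pi/2>\pi$, the function $\Psi$ decays exponentially in such strips, and we may shift vertical contours.

It remains to bound the integral over $\Re s=\frac12-n$.
Apply Cauchy's estimate on circles of radius $n$ when $|u|\le n$, and of radius $c|u|$ when $|u|\geq n$.
This gives $|f^{(n)}(u)|\le K^n(1+|u|)^{-\sigma-1}$ for $|\arg u|\le\theta_1$ and $n\geq1$.
Integration by parts gives
\[
m(s)=\frac{(-1)^n}{(s)_n}\int_0^\infty u^{s+n-1}f^{(n)}(u)\,\rd u .
\]
On this line $|(s)_n|\ge2^{-n}n!$, so rotating the ray gives $|m(s)|\le K^n\re^{-\theta_1|\Im s|}/n!$.
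Rotating Euler's integral likewise gives $|\Gamma(p+\ri v)|\le\Gamma(p)(\cos\psi)^{-p}\re^{-\psi|v|}$ for $p>0$ and $0<\psi<\pi/2$.
Choose $\psi>\pi-2\theta_1$.
The integral of $\Psi$ over the line is then $O((K/\delta)^n/n!)$, which tends to zero as $n\to\infty$.
Hence
\[
T(\delta)-\sin(\pi\sigma)\,|m(\sigma)|^2=\frac1{2\pi\ri}\int_{\Re s=\sigma+1/2}\Psi(s)\,\rd s=O(\delta^{1/2}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CHSW} P.~Candelas, G.~Horowitz, A.~Strominger and E.~Witten, \emph{Vacuum configurations for superstrings}, Nucl.\ Phys.\ B258 (1985) 46.
\bibitem{TY} G.~Tian and S.-T.~Yau, \emph{Three-dimensional algebraic manifolds with $c_1=0$ and $\chi=-6$}, in Mathematical Aspects of String Theory, World Scientific (1987) 543.
\bibitem{GKMR} B.~Greene, K.~Kirklin, P.~Miron and G.~Ross, \emph{$27^3$ Yukawa couplings for a three generation superstring model}, Phys.\ Lett.\ B192 (1987) 111.
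\bibitem{KM} S.~Kalara and R.~Mohapatra, \emph{Yukawa couplings and phenomenology of a three generation superstring model}, Phys.\ Rev.\ D36 (1987) 3474.
\bibitem{CK} P.~Candelas and S.~Kalara, \emph{Yukawa couplings for a three-generation superstring compactification}, Nucl.\ Phys.\ B298 (1988) 357.
\bibitem{Candelas} P.~Candelas, \emph{Yukawa couplings between $(2,1)$-forms}, Nucl.\ Phys.\ B298 (1988) 458.
\bibitem{DKL} L.~Dixon, V.~Kaplunovsky and J.~Louis, \emph{On effective field theories describing $(2,2)$ vacua of the heterotic string}, Nucl.\ Phys.\ B329 (1990) 27.
\bibitem{CdO} P.~Candelas and X.~de la Ossa, \emph{Moduli space of Calabi--Yau manifolds}, Nucl.\ Phys.\ B355 (1991) 455.
\bibitem{source} G.~Butbaia, D.~Mayorga Pe\~na, J.~Tan, P.~Berglund, T.~H\"ubsch, V.~Jejjala and C.~Mishra, \emph{Physical Yukawa couplings in heterotic string compactifications}, arXiv:2401.15078.
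\bibitem{KL} J.~Keller and S.~Lukic, \emph{Numerical Weil--Petersson metrics on moduli spaces of Calabi--Yau manifolds}, arXiv:0907.1387.
\bibitem{precision} P.~Berglund \textit{et al.}, \emph{Precision string phenomenology}, arXiv:2407.13836.
\bibitem{cymyc} G.~Butbaia \textit{et al.}, \emph{cymyc: Calabi--Yau metrics, Yukawas, and curvature}, arXiv:2410.19728.
\bibitem{review} V.~Jejjala and D.~Mayorga Pe\~na, \emph{Machine learning for Calabi--Yau geometry and heterotic compactification}, arXiv:2611.33311.
\bibitem{CFHLO} A.~Constantin, C.~Fraser-Taliente, T.~Harvey, A.~Lukas and B.~Ovrut, \emph{Computation of quark masses from string theory}, arXiv:2402.01615.
\bibitem{MT} C.~Mishra and J.~Tan, \emph{Hermitian Yang--Mills connections on general vector bundles: geometry and physical Yukawa couplings}, arXiv:2512.10907.
\bibitem{CRT} Y.~Chervonyi, F.~Ruehle and N.~Tomasev, \emph{From top to bottom: quark mass hierarchies in heterotic string theory}, arXiv:2611.21751.
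\bibitem{DG} J.~Distler and B.~Greene, \emph{Some exact results on the superpotential from Calabi--Yau compactifications}, Nucl.\ Phys.\ B309 (1988) 295.
\bibitem{CdGP} P.~Candelas, X.~de la Ossa, P.~Green and L.~Parkes, \emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory}, Nucl.\ Phys.\ B359 (1991) 21.
\bibitem{AB1} K.~Aleshkin and A.~Belavin, \emph{A new approach for computing the geometry of the moduli spaces for a Calabi--Yau manifold}, arXiv:1706.05342.
\bibitem{AB2} K.~Aleshkin and A.~Belavin, \emph{Exact computation of the special geometry for Calabi--Yau hypersurfaces of Fermat type}, arXiv:1806.02772.
\bibitem{HKTY} S.~Hosono, A.~Klemm, S.~Theisen and S.-T.~Yau, \emph{Mirror symmetry, mirror map and applications to complete intersection Calabi--Yau spaces}, hep-th/9406055.
\bibitem{CV} S.~Cecotti and C.~Vafa, \emph{Topological anti-topological fusion}, Nucl.\ Phys.\ B367 (1991) 359.
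\bibitem{GL} J.~Gomis and S.~Lee, \emph{Exact K\"ahler potential from gauge theory and mirror symmetry}, arXiv:1210.6022.
\bibitem{DoG} N.~Doroud and J.~Gomis, \emph{Gauge theory dynamics and K\"ahler potential for Calabi--Yau complex moduli}, arXiv:1309.2305.
\bibitem{Vafa} C.~Vafa, \emph{Topological Landau--Ginzburg models}, Mod.\ Phys.\ Lett.\ A6 (1991) 337.
\bibitem{Lamotke} K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology 20 (1981) 15.
\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley (1978).
\bibitem{AGV} V.~Arnold, S.~Gusein-Zade and A.~Varchenko, \emph{Singularities of Differentiable Maps}, vol.~II, Birkh\"auser (1988).
\bibitem{GR} I.~Gradshteyn and I.~Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press (2007).
\bibitem{CGH} P.~Candelas, P.~Green and T.~H\"ubsch, \emph{Rolling among Calabi--Yau vacua}, Nucl.\ Phys.\ B330 (1990) 49.
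\bibitem{Pham} F.~Pham, \emph{Vanishing homologies and the $n$ variable saddlepoint method}, Proc.\ Symp.\ Pure Math.\ 40, part~2 (1983) 319.
\bibitem{Hardy} G.~H.~Hardy, \emph{Ramanujan}, Cambridge University Press (1940).
\end{thebibliography}

\end{document}
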